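\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Optimal multi-localized initial data]{Optimal multi-localized vacuum initial data for arbitrary Brill--Lindquist configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Brill--Lindquist metric on $\R^n$, $n\ge3$, with finitely or infinitely many poles, can be changed inside balls about the poles into a smooth complete scalar-flat metric. The masses need not be small and the poles need not be separated. Each resulting source is bounded in $C^N$ by the square root of the nearby mass, with a constant depending only on $n$ and $N$. For separated poles of mass at most one, the curvature of each source is the least possible, up to a dimensional factor. As a consequence, we determine exactly which separated configurations of finite total mass can be filled in by asymptotically flat data. This answers a question left open by Anderson, Corvino and Pasqualotto.
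\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns initial data for the Einstein vacuum equations which describe many localized sources of gravitational radiation. We work with time-symmetric data, that is, with metrics $g$ whose scalar curvature $R(g)$ is zero.

Let $n\ge3$ and let $\delta$ be the Euclidean metric. A finite or infinite sequence of masses $m_k>0$ at points $p_k\in\R^n$ determines the \emph{Brill--Lindquist metric} \cite{BL}
\[
g_{BL}=u^{\frac4{n-2}}\delta,\qquad u(x)=1+\sum_k\frac{m_k}{2|x-p_k|^{n-2}},
\]
which is scalar-flat away from the closure of the set of poles. We always assume that
\begin{equation}\label{eq:conv}
\sum_k m_k(1+|p_k|)^{2-n}<\infty,
\end{equation}
since otherwise $u$ is identically infinite. Given open balls $B_k$ centered at the $p_k$, a \emph{fill-in} is a smooth scalar-flat metric on $\R^n$ which equals $g_{BL}$ outside $\bigcup_kB_k$.

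Anderson, Corvino and Pasqualotto \cite[Theorem 1.2]{ACP} constructed fill-ins in balls of radius $2$ which are close to $\delta$ in $C^N$, for any fixed $N$. In their theorem the masses are small and the points are chosen after the masses. The field of the other poles at $p_k$ has to lie below a non-explicit threshold depending on $m_k$, and their points recede at least geometrically. For this reason they had to leave open whether data of this kind with infinitely many sources can be asymptotically flat. We improve their theorem in three ways.
\begin{enumerate}
\item We remove all hypotheses on the masses and the points other than \eqref{eq:conv}. A single fill-in satisfies estimates of all orders, uniformly in the configuration.
\item For separated poles of mass at most one we prove matching lower bounds, valid for every fill-in.
\item For separated poles of finite total mass we give a necessary and sufficient condition for asymptotic flatness.
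\end{enumerate}

\subsection{Statements}
The local ingredient is a deformation theorem whose constants do not degenerate as the background approaches the flat metric. Let $B$ be the open unit ball of $\R^n$.

\begin{thm}\label{thm:local}
Given positive numbers $(A_N)_{N\ge0}$, there are positive numbers $\eps_0$ and $(C_N)_{N\ge0}$ with the following property. Let $\gamma$ be a smooth metric on $\overline B$, let $f\ge0$ be smooth and supported in $\{|x|\le1/2\}$, and put $\mu=\int f\,dx$. Suppose that
\begin{enumerate}
\item[(i)] $\|\gamma-\delta\|_{C^{n+2}}\le\eps_0$ and $\mu\le\eps_0^2$,
\item[(ii)] $\|\gamma\|_{C^N}\le A_N$ and $\|f\|_{C^N}\le A_N\mu$ for all $N$.
\end{enumerate}
Then there is a smooth symmetric tensor $h$ on $\R^n$, supported in $\overline B$, such that $\gamma+h$ is a metric,
\[
R(\gamma+h)=R(\gamma)-f,\qquad\text{and}\qquad \|h\|_{C^N}\le C_N\sqrt\mu\quad\text{for all }N.
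\]
\end{thm}

The point is that no relation between $\mu$ and $\gamma-\delta$ is assumed.

For the main theorem, let $\rho:\R^n\to(0,\infty)$ be any $1$-Lipschitz function, and set $\rho_k=\rho(p_k)$ and $B_k=B(p_k,\rho_k)$. Fix, once for each $n$, a smooth positive function $G$ on $\R^n$ equal to $\frac12|x|^{2-n}$ for $|x|\ge1/2$. Define the \emph{smoothed potential} and the \emph{local mass} by
\[
\bar u(x)=1+\sum_k\frac{m_k}{\rho_k^{n-2}}\,G\Big(\frac{x-p_k}{\rho_k}\Big),\qquad
\kappa(x)=\frac1{\bar u(x)}\sum_{k:\,x\in B_k}\frac{m_k}{\rho_k^{n-2}}.
\]
Outside $\bigcup_kB_k$ we have $\bar u=u$ and $\kappa=0$.

\begin{thm}\label{thm:main}
For all masses and points satisfying \eqref{eq:conv}, and every $\rho$ as above, there is a complete fill-in $g$ with $g\ge c\,\bar u^{4/(n-2)}\delta$ such that, for every multi-index $I$,
\begin{equation}\label{eq:main}
\Big|\partial^I\big(\bar u^{-\frac4{n-2}}g_{ij}-\delta_{ij}\big)\Big|\le C_I\,\rho^{-|I|}\sqrt{\kappa}\qquad\text{on }\R^n.
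\end{equation}
Here $c>0$ depends only on $n$, and $C_I$ only on $n$ and $I$.
\end{thm}

Some comments on the scope of this result are in order.
\begin{itemize}
\item The setting of \cite{ACP} is $\rho\equiv2$. Any locally finite family of disjoint balls is also allowed, by taking $\rho(x)=\inf_k(\rho_k+|x-p_k|)$. In general the balls may overlap and the poles may accumulate.
\item The constants do not see the configuration. In particular, they are uniform under $p_k\mapsto\lambda p_k$ for all $\lambda>0$.
\item If $\rho\equiv2$ and $\sum_km_k(1+|x-p_k|)^{2-n}\le\eps^2\le1$ for all $x$, then \eqref{eq:main} gives $\|g-\delta\|_{C^N(\R^n)}\le C_N\eps$ for every $N$.
\end{itemize}

In the next two theorems $\rho\equiv2$, and $g$ is the metric constructed for Theorem~\ref{thm:main}. Lower bounds need some separation, because $\delta$ itself is a fill-in when the balls cover $\R^n$. We call a configuration \emph{separated} if $|p_k-p_\ell|\ge5$ for $k\ne\ell$, and we write
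\[
\Phi_k=\sum_{\ell\ne k}\frac{m_\ell}{2|p_k-p_\ell|^{n-2}},\qquad K_k(\tilde g)=\sup_{|x-p_k|\le3}|\Rm(\tilde g)|_{\tilde g}.
\]

\begin{thm}\label{thm:sharp}
Let $\tilde g$ be any fill-in of a separated configuration, and let $k$ be an index with $m_k\le1$. The following hold with positive constants depending only on $n$ and $N$.
\begin{enumerate}
\item $K_k(\tilde g)\ge c\,(1+\Phi_k)^{-\frac4{n-2}-\frac12}\sqrt{m_k}$, and $K_k(g)\le C K_k(\tilde g)$.
\item If also $\Phi_k\le1$, then
\[
\|g-\delta\|_{C^N(B_k)}\le C_N(\sqrt{m_k}+\Phi_k),\qquad \|\tilde g-\delta\|_{C^1(B_k)}\ge c\,(\sqrt{m_k}+\Phi_k).
\]
\end{enumerate}
\end{thm}

Thus a separated configuration has a nearly Euclidean fill-in if and only if $\sup_km_k$ and $\sup_k\Phi_k$ are both small.

\begin{remark}
In the arXiv version of \cite[Theorem 1.2]{ACP}, the bound for $g-\delta$ in $C^N(B_k)$ is stated as $Cm_k<\eps$. By Theorem~\ref{thm:sharp}(2), $m_k$ must be replaced there by $\sqrt{m_k}$. This agrees with the construction in \cite{ACP}, where a wave of amplitude $\sigma$ has mass of order $\sigma^2$, and the bound by $\eps$ is unaffected.
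\end{remark}

A metric is \emph{asymptotically flat of order $\tau$} if, in some coordinates $y$ at infinity, $\partial_y^I(g_{ij}-\delta_{ij})=O(|y|^{-\tau-|I|})$ for $|I|\le2$. Let $\omega$ be the area of the unit sphere in $\R^n$.

\begin{thm}\label{thm:AF}
Suppose that $\sum_km_k<\infty$. Then
\begin{equation}\label{eq:ADM}
\lim_{s\to\infty}\frac1{2(n-1)\omega}\int_{|x|=s}\sum_{i,j}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}{|x|}\,dA=\sum_km_k.
\end{equation}
If the configuration is separated and $0<\tau\le n-2$, the following are equivalent:
\begin{enumerate}
\item[(i)] some fill-in is asymptotically flat of order $\tau$, in some coordinates;
\item[(ii)] $g$ is asymptotically flat of order $\tau$ in the coordinates $x$;
\item[(iii)] $\sup_k m_k|p_k|^{2\tau+4}<\infty$.
\end{enumerate}
\end{thm}

For example, place the mass $\eps^2(1+|p|)^{-6}$, with $\eps\le1$, at each $p\in5\mathbb Z^3$. The resulting data are asymptotically flat of order $1$ and are $O(\eps)$-close to $\delta$ in every $C^N$. If the exponent $6$ is replaced by $5$, no fill-in is asymptotically flat of any order $\tau>1/2$.

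\subsection{Motivation}
Multi-localized data were introduced in \cite{ACP} with a view to the stability of Minkowski space under perturbations which have no preferred center. For that purpose one wants to prescribe the positions and the strengths of the sources independently, with estimates that are invariant under translation. Theorem~\ref{thm:main} provides this, and Theorem~\ref{thm:AF} shows where such data leave the asymptotically flat class. We do not study the evolution here.

\subsection{$N$-body data and local deformations}
Localized gluing for the scalar curvature goes back to Corvino \cite{C00}. It was used to build $N$-body data by Chru\'sciel--Corvino--Isenberg \cite{CCI} and Carlotto--Schoen \cite{CS}, among others. Near a flat or static metric it meets a finite-dimensional obstruction.

Czimek--Rodnianski \cite{CR} discovered that the nonlinearity of the constraints can overcome this obstruction. Mao--Oh--Tao \cite[Theorem 1.7]{MOT} gave a spacelike version in dimension three, with a bound by the square root of the added energy, and observed that this order is sharp. They require the squared distance of the given data from the flat data to be much smaller than the added energy. In our setting this means that the field of the other poles must be much smaller than $\sqrt{m_k}$. Theorem~\ref{thm:local} has no such requirement. Shen--Wan \cite{SW} applied \cite{MOT} to insert short pulses at countably many poles of a Brill--Lindquist metric, assuming $\sum m_k\ll1$ and $|p_k-p_\ell|\gg m_k^{-1}$.

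In another direction, Lohkamp \cite{L} showed that scalar curvature can be lowered, approximately, by local deformations that are small in $C^0$. Exact versions are due to Wan \cite{W}, Chen--Ma \cite{CM} and Mahamat--Rifford \cite{MR}, and, with compact support, to Touati--Wan \cite{TW}. The bare existence of a fill-in at an isolated pole is close in spirit to \cite{TW}. Those results concern $C^0$ approximation of a fixed background. Our concern, as in \cite{ACP}, is the control of all derivatives, and the main content of Theorem~\ref{thm:main} is the uniform estimate \eqref{eq:main}.

\subsection{Description of the proof}
The metric $\bar u^{4/(n-2)}\delta$ has the right exterior, and for suitable $G$ its scalar curvature is nonnegative. We cut this curvature into small pieces and remove them with Theorem~\ref{thm:local}, in a bounded number of rounds. Large masses cause no difficulty, because $\kappa$ is always bounded by a dimensional constant.

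For Theorem~\ref{thm:local} we make a Lyapunov--Schmidt reduction to $n+1$ equations, using a Bogovskii operator as in \cite{MOT}. We solve these equations with compactly supported transverse-traceless tensors, which carry positive mass at second order \cite{BD,C07}. The use of several bumps to adjust the center of mass is also taken from \cite{MOT}. The difficulty is that a bump of amplitude $\sqrt\mu$ couples linearly to $\gamma-\delta$, and this coupling can be far larger than $\mu$. However, it enters the reduced problem only through $n+1$ linear functionals. We choose each bump from a space of dimension $n+2$, so that these functionals vanish \emph{exactly}. Restricting a quadratic term to the kernel of a linear one is familiar from second-order open mapping theorems \cite[Chapter 20]{AS}.

The curvature lower bound rests on a Pohozaev identity in the form used by Schoen \cite{S}. We carry the dilation field into an unknown fill-in by a variant of conformal Killing transport \cite{Ge}.

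\subsection{Outline of the paper}
Theorem~\ref{thm:local} is proved in Section~\ref{sec:local}. Section~\ref{sec:BL} contains the decomposition of the smoothed metric, and Section~\ref{sec:main} the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:sharp} and~\ref{thm:AF} are proved in Sections~\ref{sec:sharp} and~\ref{sec:mass}.

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

\subsection{Preliminaries}
Let $\|\cdot\|_N$ be the norm of $H^N(B)$, and let $H^N_0$ be the closure of $C_c^\infty(B)$ in it. Repeated indices are summed. In coordinates,
\begin{equation}\label{eq:R}
R(g)=a(g)\partial^2g+b(g)(\partial g,\partial g),\qquad a(g)\partial^2h=g^{ij}g^{kl}(\partial_i\partial_kh_{jl}-\partial_i\partial_jh_{kl}),
\end{equation}
where $b$ is smooth in $g$. Write $R(\delta+th)=tLh+t^2Q(h)+O(t^3)$, so that $Lh=\partial_i\partial_jh_{ij}-\Delta h_{ii}$. For a function $\phi$ let
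\[
M(\phi)=(M_0(\phi),\dots,M_n(\phi))=\int(1,x^1,\dots,x^n)\,\phi\,dx.
\]
Fix a radial function $\eta\ge0$ in $C_c^\infty(B)$ with integral $1$.

\begin{lemma}\label{lem:S}
There is a linear operator $S$ from functions to symmetric tensors which preserves $C^\infty_c(B)$, is bounded from $H_0^N$ to $H_0^{N+2}$ for all $N\ge0$, and satisfies
\begin{align}
LS\phi&=\phi-M_0(\phi)\eta+\textstyle\sum_{i=1}^nM_i(\phi)\partial_i\eta,\label{eq:LS}\\
\|\partial^IS\phi\|_2&\le C_*\|\partial^I\phi\|_0+C_N\|\phi\|_{N-1}\qquad(|I|=N\ge1),\label{eq:tame}
\end{align}
with $C_*$ independent of $I$.
\end{lemma}

\begin{proof}
For $\vartheta,\phi\in C_c^\infty(B)$ consider Bogovskii's vector field
\[
\mathcal B_\vartheta\phi(x)=\int\phi(x-z)\,z\int_1^\infty\vartheta(x+(t-1)z)\,t^{n-1}dt\,dz.
\]
When $\int\vartheta=1$, it is known that $\mathcal B_\vartheta\phi\in C_c^\infty(B)$, that $\|\mathcal B_\vartheta\phi\|_1\le C_\vartheta\|\phi\|_0$, and that $\operatorname{div}\mathcal B_\vartheta\phi=\phi-M_0(\phi)\vartheta$; see \cite[Section 3]{CMc}. By linearity, the first two properties hold for every $\vartheta$. Differentiation gives
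\begin{equation}\label{eq:comm}
\partial_j\mathcal B_\vartheta\phi=\mathcal B_\vartheta\partial_j\phi+\mathcal B_{\partial_j\vartheta}\phi,
\end{equation}
so $\mathcal B_\vartheta$ is bounded from $H_0^N$ to $H_0^{N+1}$. Put
\[
\pi_{ij}=\tfrac12(\mathcal B^i_\eta\mathcal B^j_\eta+\mathcal B^j_\eta\mathcal B^i_\eta)\phi,\qquad S\phi=\pi-\tfrac1{n-1}(\operatorname{tr}\pi)\delta.
\]
Then $LS\phi=\partial_i\partial_j\pi_{ij}=\partial_i\big(\mathcal B_\eta^i\phi-\eta\int\mathcal B_\eta^i\phi\big)$. Since $\eta$ is radial, $\int\mathcal B^i_\eta\phi=-\int x^i\operatorname{div}\mathcal B_\eta\phi=-M_i(\phi)$, and \eqref{eq:LS} follows. By \eqref{eq:comm}, $\partial^IS\phi-S\partial^I\phi$ is a sum of products of two Bogovskii operators applied to derivatives of $\phi$ of order less than $N$. This gives \eqref{eq:tame}.
\end{proof}

Call $w$ \emph{transverse-traceless} (TT) if $w_{ii}=0$ and $\partial_iw_{ij}=0$. In this case $Lw=0$ and $Q(w)=w_{ij}\Delta w_{ij}+\frac34|\partial w|^2-\frac12\partial_kw_{ij}\partial_jw_{ik}$. If $w$ also has compact support, integration by parts gives
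\begin{equation}\label{eq:BD}
-\int Q(w)\,dx=\frac14\int|\partial w|^2\,dx.
\end{equation}
We call $w$ \emph{normalized} if this number is $1$.

\begin{lemma}\label{lem:W}
For each $z\in\R^n$ with $|z|\le1/2$ there are $(n+2)$-dimensional spaces $W_0,\dots,W_n$ of smooth TT tensors, supported in pairwise disjoint compact subsets of $B$, with the following property. For every choice of normalized $w_\alpha\in W_\alpha$, the linear map $Tt=-\sum_\alpha t_\alpha M(Q(w_\alpha))$ of $\R^{n+1}$ is invertible, and
\[
\|w_\alpha\|_N\le C_N,\qquad |T^{-1}|\le C,\qquad T^{-1}(1,z)\in\big[\tfrac1{2n+2},1\big]^{n+1}.
\]
The constants depend only on $n$ and $N$.
\end{lemma}

\begin{proof}
Let $P=(\partial_2,-\partial_1,0,\dots,0)$ and $P'=(\partial_1\partial_3,\partial_2\partial_3,-\partial_1^2-\partial_2^2,0,\dots,0)$. Then $\partial_iP_i=\partial_iP_i'=P_iP_i'=0$. Hence $(P_iP_j'+P_jP_i')\chi$ is TT for each $\chi\in C_c^\infty(B)$, and the Fourier transform shows that it vanishes only if $\chi=0$. We may therefore fix an $(n+2)$-dimensional space $W$ of TT tensors in $C_c^\infty(B)$. By \eqref{eq:BD} and finite dimensionality, the center $\int xQ(w)/\int Q(w)$ is bounded by a constant $K$ on $W\setminus\{0\}$.

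Let $y_0,\dots,y_n$ be the vertices of a regular simplex centered at $0$, with $|y_\alpha|=1/4$. Let $W_\alpha$ consist of the tensors $w((x-z-y_\alpha)/\sigma)$ with $w\in W$. For normalized $w_\alpha\in W_\alpha$, scaling gives $-M(Q(w_\alpha))=(1,z+y_\alpha')$ with $|y_\alpha'-y_\alpha|\le K\sigma$. The vectors $(1,z+y_\alpha)$ form a basis, uniformly in $z$, and their average is $(1,z)$. So it suffices to take $\sigma=\sigma(n)$ small.
\end{proof}

\subsection{The projected problem}
Assume the hypotheses of Theorem~\ref{thm:local}. We may suppose that $\theta:=\sqrt\mu>0$. Constants may now depend on $(A_N)$, but not on $\eps_0$, $\gamma$ or $f$. Apply Lemma~\ref{lem:W} with $z=\mu^{-1}\int xf\,dx$, which satisfies $|z|\le1/2$. We consider tensors
\begin{equation}\label{eq:w}
w=\theta\sum_{\alpha=0}^n\sqrt{t_\alpha}\,w_\alpha,\qquad t\in[0,2]^{n+1},\quad w_\alpha\in W_\alpha\text{ normalized}.
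\end{equation}
They satisfy $Lw=0$ and $\|w\|_N\le C_N\theta$. Put $E(h)=R(\gamma+h)-R(\gamma)-Lh$.

\begin{prop}\label{prop:proj}
If $\eps_0$ is small, then for each $w$ as in \eqref{eq:w} the equation
\begin{equation}\label{eq:fix}
\phi=-f-E(w+S\phi)
\end{equation}
has a solution $\phi\in\bigcap_NH_0^N$ with $\|\phi\|_N\le C_N\theta$ for all $N$. It depends continuously on $w$ as an element of $H_0^n$. There is a linear map $\Lambda:H_0^{n+2}\to H_0^n$, depending only on $\gamma$, such that
\begin{equation}\label{eq:exp}
\|\phi-\Lambda w+f+Q(w)\|_n\le C\eps_0\mu.
\end{equation}
\end{prop}

\begin{proof}
Since $H^n(B)$ is a Banach algebra, \eqref{eq:R} shows that $R:H^{n+2}(B)\to H^n(B)$ is smooth near $\delta$. Let $E_1=DR_\gamma-L$, an operator of norm at most $C\eps_0$. For $h,h'$ of size $O(\eps_0)$ in $H^{n+2}$, Taylor's theorem gives
\begin{align}
\|E(h)-E(h')\|_n&\le C\eps_0\|h-h'\|_{n+2},\label{eq:lip}\\
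\|E(h)-E_1h-Q(h)\|_n&\le C\eps_0\|h\|_{n+2}^2.\label{eq:taylor}
\end{align}
Moreover $E(0)=0$ and $\|f\|_n\le C\theta^2\le C\eps_0\theta$. So for small $\eps_0$ the right side of \eqref{eq:fix} is a contraction of the ball of radius $\theta$ in $H_0^n$, uniformly in $w$. Its fixed point $\phi$ is continuous in $w$ and satisfies $\|\phi\|_n\le C\eps_0\theta$.

It follows that $\|Q(w+S\phi)-Q(w)\|_n\le C\eps_0\mu$. By \eqref{eq:fix} and \eqref{eq:taylor},
\[
(1+E_1S)\phi=-E_1w-f-Q(w)+O(\eps_0\mu)\qquad\text{in }H^n_0.
\]
Since $(1+E_1S)^{-1}=1+O(\eps_0)$ and $\|f+Q(w)\|_n\le C\mu$, we obtain \eqref{eq:exp} with $\Lambda=-(1+E_1S)^{-1}E_1$.

For the higher estimates, consider the iterates $\phi_0=0$, $\phi_{j+1}=-f-E(h_j)$, where $h_j=w+S\phi_j$. They lie in $C_c^\infty(B)$ and converge to $\phi$ in $H^n$. It suffices to prove that $\sup_j\|\phi_j\|_N\le C_N\theta$. This holds for $N=n$. Suppose it holds for some $N-1\ge n$, so that $\|h_j\|_{N+1}\le C_N\theta$. By \eqref{eq:R},
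\[
E(h_j)=\big(a(\gamma+h_j)-a(\delta)\big)\partial^2h_j+Z(x,h_j,\partial h_j),
\]
where $Z(x,0,0)=0$ and the derivatives of $Z$ are bounded in terms of $(A_N)$. Hence $\|Z(x,h_j,\partial h_j)\|_N\le C_N\theta$. For $|I|=N$, the commutator $[\partial^I,a(\gamma+h_j)]\partial^2h_j$ is a sum of products in which a total of $N-1$ derivatives fall on $\partial(a(\gamma+h_j))$ and $\partial^2h_j$. As $N-1>n/2$, its $L^2$ norm is at most
\[
C_N\|\partial(a(\gamma+h_j))\|_{N-1}\|\partial^2h_j\|_{N-1}\le C_N\theta.
\]
Finally $|a(\gamma+h_j)-a(\delta)|\le C\eps_0$ pointwise. With \eqref{eq:tame} we conclude that
\[
\|\partial^I\phi_{j+1}\|_0\le CC_*\eps_0\|\partial^I\phi_j\|_0+C_N\theta.
\]
The constant $CC_*$ is independent of $N$. Thus the single condition $CC_*\eps_0\le1/2$ closes the induction for every $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
The linear map $M\circ\Lambda$ takes values in $\R^{n+1}$, while $\dim W_\alpha=n+2$. So we can fix normalized $w_\alpha\in W_\alpha$ with
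\[
M(\Lambda w_\alpha)=0,\qquad \alpha=0,\dots,n.
\]
For $t\in[0,2]^{n+1}$, let $w$ be given by \eqref{eq:w} and let $\phi$ solve \eqref{eq:fix}. The $w_\alpha$ have disjoint supports, so $Q(w)=\mu\sum t_\alpha Q(w_\alpha)$. Also $M(f)=\mu(1,z)$. Applying $M$ to \eqref{eq:exp} gives
\[
\mu^{-1}M(\phi)=Tt-(1,z)+e(t),
\]
with $e$ continuous and $|e|\le C\eps_0$. By Lemma~\ref{lem:W}, for small $\eps_0$ the map $t\mapsto T^{-1}\big((1,z)-e(t)\big)$ sends $[0,2]^{n+1}$ into itself. By Brouwer's theorem it has a fixed point, and there $M(\phi)=0$.

Set $h=w+S\phi$. By \eqref{eq:LS} we have $Lh=\phi$, and so $R(\gamma+h)-R(\gamma)=\phi+E(h)=-f$. Since $h\in H_0^N$ and $\|h\|_N\le C_N\sqrt\mu$ for every $N$, the remaining assertions follow from the Sobolev embedding. \qed

\section{Brill--Lindquist estimates}\label{sec:BL}
In this section and the next, constants depend only on $n$, on the indices displayed, and on the bounds
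\begin{equation}\label{eq:G}
G(x)\ge c(1+|x|)^{2-n},\qquad|\partial^IG(x)|\le C_I(1+|x|)^{2-n-|I|}.
\end{equation}
The $k$th term of $\bar u$ is comparable to $m_k(\rho_k+|x-p_k|)^{2-n}$. Each derivative costs a factor $(\rho_k+|x-p_k|)^{-1}$, which is at most $\rho(x)^{-1}$ because $\rho$ is $1$-Lipschitz. By \eqref{eq:conv}, the series therefore converges locally uniformly with all its derivatives, and
\begin{equation}\label{eq:ubar}
|\partial^I\bar u|\le C_I\rho^{-|I|}\bar u,\qquad \kappa\le C.
\end{equation}
The second bound holds because $G\ge c$ on $B$.

Two choices of $G$ give comparable potentials $\bar u$ and $\bar u'$, with $|\partial^I(\bar u-\bar u')|\le C_I\rho^{-|I|}\kappa\bar u$. Since $\kappa\le C\sqrt\kappa$, it suffices to prove Theorem~\ref{thm:main} for one choice. Let $\eta_s=s^{-n}\eta(\cdot/s)$ and take
\[
G=\eta_{1/4}*\eta_r*\tfrac12|x|^{2-n},\qquad 0<r\le\tfrac1{100}.
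\]
This is admissible by the mean value property, and \eqref{eq:G} holds uniformly in $r$. The parameter $r=r(n)$ will be fixed at the end, and \emph{until then no constant depends on it}. The metric $g_0=\bar u^{4/(n-2)}\delta$ has
\begin{equation}\label{eq:R0}
R(g_0)=2(n-1)\omega\,\bar u^{-\frac{n+2}{n-2}}\sum_km_k\,(\eta_{\rho_k/4}*\eta_{r\rho_k})(x-p_k).
\end{equation}

Choose a maximal family of disjoint balls $B(x_j,r_j/3)$ with $r_j=r\rho(x_j)$, and let $D_j$ be the closed ball of radius $6r_j$ about $x_j$. By maximality and the Lipschitz condition, the balls $B(x_j,r_j)$ cover $\R^n$. So there is a Borel partition of $\R^n$ into sets $\Omega_j\subset B(x_j,r_j)$. The family $(D_j)$ is locally finite. If $D_i$ meets $D_j$, then $1/2\le r_i/r_j\le2$, so by a volume count each $D_j$ meets fewer than $J=J(n)$ others. We can therefore give each $j$ a color in $\{1,\dots,J\}$ so that balls $D_j$ of the same color are disjoint.

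For a symmetric tensor $h$ on $D_j$ define its rescaling to $\overline B$ by
\[
h^{[j]}_{ab}(y)=\bar u(x_j)^{-\frac4{n-2}}\,h_{ab}(x_j+6r_jy).
\]
For a metric, this multiplies the scalar curvature by $(6r_j)^2\bar u(x_j)^{4/(n-2)}$. By \eqref{eq:ubar}, $\bar u$ is comparable to $\bar u(x_j)$ on $D_j$, and
\begin{equation}\label{eq:g0}
\|g_0^{[j]}-\delta\|_{C^N}\le C_Nr.
\end{equation}

\begin{lemma}\label{lem:pieces}
We can write $R(g_0)=\sum_jF_j$, with $F_j\ge0$ smooth, so that the functions
\[
f_j(y)=(6r_j)^2\,\bar u(x_j)^{\frac4{n-2}}F_j(x_j+6r_jy)
\]
are supported in $\{|y|\le1/2\}$, and their integrals $\mu_j$ satisfy
\[
\|f_j\|_{C^N}\le C_N\mu_j,\qquad \mu_j\le Cr^2\inf_{D_j}\kappa.
\]
\end{lemma}

\begin{proof}
We cut the density before mollifying it for the second time. Let
\[
\beta_{jk}=m_k\big(\mathbf 1_{\Omega_j}\,\eta_{\rho_k/4}(\cdot-p_k)\big)*\eta_{r\rho_k},\qquad F_j=2(n-1)\omega\,\bar u^{-\frac{n+2}{n-2}}\sum_k\beta_{jk}.
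\]
Then $\sum_jF_j=R(g_0)$ by \eqref{eq:R0}. Put $\alpha_{jk}=\int\beta_{jk}$.

Suppose $\alpha_{jk}\ne0$. Then $\Omega_j$ meets $B(p_k,\rho_k/4)$, so $1/2\le\rho(x_j)/\rho_k\le2$. It follows that $\beta_{jk}$ is supported within distance $3r_j$ of $x_j$, that $D_j\subset B_k$, and that
\[
|\partial^I\beta_{jk}|\le C_Ir_j^{-n-|I|}\alpha_{jk},\qquad \alpha_{jk}\le Cr^nm_k.
\]
Now $\mu_j$ is comparable to $r_j^{2-n}\bar u(x_j)^{-1}\sum_k\alpha_{jk}$. The first inequality and \eqref{eq:ubar} give $\|f_j\|_{C^N}\le C_N\mu_j$. The second gives, for each $x\in D_j$,
\[
\mu_j\le\frac{Cr^2}{\bar u(x)}\sum_{k:\,D_j\subset B_k}m_k\rho_k^{2-n}\le Cr^2\kappa(x).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We remove the pieces $F_j$ one color at a time. We claim that for $i=0,\dots,J$ there are constants $r^{(i)}>0$ and $C_{i,I}$ such that, for every $r\le r^{(i)}$, there is a smooth metric $g_i$ on $\R^n$ with
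\begin{equation}\label{eq:ind}
R(g_i)=\sum_{\mathrm{color}(j)>i}F_j,\qquad
|\partial^I(g_i-g_0)|\le C_{i,I}\,r\,(r\rho)^{-|I|}\,\bar u^{\frac4{n-2}}\sqrt\kappa.
\end{equation}
This is clear for $i=0$. Assume it for $i-1$, and let $j$ have color $i$. By \eqref{eq:g0}, \eqref{eq:ind} and $\kappa\le C$,
\[
\|g_{i-1}^{[j]}-\delta\|_{C^N}\le C_{i,N}\,r\quad\text{for all }N,\qquad\text{and}\qquad\mu_j\le Cr^2.
\]
Together with Lemma~\ref{lem:pieces}, this shows that $\gamma=g_{i-1}^{[j]}$ and $f=f_j$ satisfy hypothesis (ii) of Theorem~\ref{thm:local}, with a sequence $(A_N)$ depending only on $n$ and $i$. The resulting $\eps_0$ is independent of $r$ and $j$. Hypothesis (i) therefore holds for all $r$ below some $r^{(i)}\le r^{(i-1)}$.

Applying the theorem and scaling back, we obtain a smooth tensor $h_j$, supported in $D_j$, with $R(g_{i-1}+h_j)=R(g_{i-1})-F_j$ and
\[
|\partial^Ih_j|\le C_{i,I}\,r_j^{-|I|}\,\bar u(x_j)^{\frac4{n-2}}\sqrt{\mu_j}\le C'_{i,I}\,r\,(r\rho)^{-|I|}\,\bar u^{\frac4{n-2}}\sqrt\kappa.
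\]
The balls of color $i$ are disjoint and locally finite. Hence $g_i=g_{i-1}+\sum_{\mathrm{color}(j)=i}h_j$ is a smooth metric satisfying \eqref{eq:ind}, and the claim follows.

Now fix $r=r(n)\le r^{(J)}$ so small that \eqref{eq:ind} implies $g_J\ge\frac12g_0$, and put $g=g_J$. Then $R(g)=0$, and $g\ge\frac12\delta$ is complete. The estimate \eqref{eq:main} follows from \eqref{eq:ind} and \eqref{eq:ubar}. Outside $\bigcup_kB_k$ we have $\kappa=0$ and $\bar u=u$, so $g=g_{BL}$ there. \qed

\section{Lower bounds for arbitrary fill-ins}\label{sec:sharp}
We now prove Theorem~\ref{thm:sharp}. Translate so that $p_k=0$.

\subsection{The size of the metric}
We start with part (2). The contribution of the other poles to $u$ is a nonnegative harmonic function on $\{|x|<5\}$ with value $\Phi_k$ at $0$. Hence $\|\bar u-1\|_{C^N(B_k)}\le C_N(m_k+\Phi_k)$. Also $\kappa\le m_k$ on $B_k$, so the upper bound follows from \eqref{eq:main}.

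By the mean value property, $u\ge1+\Phi_k$ somewhere on $\partial B_k$. Thus $\sup_{B_k}|\tilde g-\delta|\ge c\,\Phi_k$. For the term $\sqrt{m_k}$ we may assume $|\tilde g-\delta|\le1/2$ on $B_k$. Consider
\[
V^i=(\det\tilde g)^{\frac{n+2}{4n}}\,\tilde g^{ij}\tilde g^{ab}(\partial_a\tilde g_{jb}-\partial_j\tilde g_{ab}).
\]
By \eqref{eq:R} and $R(\tilde g)=0$, we have $|\partial_iV^i|\le C|\partial\tilde g|^2$. The power of the determinant is chosen so that $V=-\frac{4(n-1)}{n-2}\nabla u$ on $\partial B_k$. The other poles contribute no flux, and so
\begin{equation}\label{eq:energy}
2(n-1)\omega\,m_k=\int_{B_k}\partial_iV^i\,dx\le C\int_{B_k}|\partial\tilde g|^2\,dx.
\end{equation}
This proves (2).

\subsection{The size of the curvature}
For part (1), divide $u$ and $\bar u$ by $1+\Phi_k$, and scale $g$ and $\tilde g$ accordingly. Keeping the same letters, we now have
\[
u=U+\tfrac m2|x|^{2-n},\qquad m=\frac{m_k}{1+\Phi_k}\le1,
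\]
where $U$ is positive and harmonic on $\{|x|<5\}$ and $U(0)=1$. Let $\eps=K_k(\tilde g)$ after this scaling. We must prove that
\begin{equation}\label{eq:goal}
m\le C\eps^2\qquad\text{and}\qquad K_k(g)\le C\eps.
\end{equation}
For the first inequality we may assume that $\eps$ is small.

On $\mathcal A=\{2\le|x|\le3\}$ we have $\tilde g=u^{4/(n-2)}\delta$. By Harnack's inequality, $u$, $1/u$ and their derivatives are uniformly bounded there. The Ricci tensor of a conformally flat, scalar-flat metric determines the full curvature and is a trace-free Codazzi tensor. It therefore solves an elliptic system of the form
\begin{equation}\label{eq:simons}
\Delta\Ric=\Rm*\Ric.
\end{equation}
By interior estimates, $|\nabla\Ric|\le C\eps$ on the sphere $\Sigma=\{|x|=5/2\}$.

\smallskip\noindent\emph{Step 1: the mass as a flux.} Let $X=x^i\partial_i$ and let $\nu$ be the outward unit normal. We claim that
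\begin{equation}\label{eq:flux}
\int_\Sigma\Ric(X,\nu)\,dA_{\tilde g}=-(n-1)(n-2)\,\omega\,m.
\end{equation}
We may compute with $u^{4/(n-2)}\delta$ on the punctured ball. There $X$ is conformal Killing and $\Ric$ is trace-free and divergence-free, so the flux through $\{|x|=r\}$ is independent of $r$. By the conformal change formula it equals
\[
\int_{|x|=r}r\Big(-2u\,\partial_r^2u+\frac{2n}{n-2}(\partial_ru)^2-\frac2{n-2}|\partial u|^2\Big)dA.
\]
The terms quadratic in $m$ cancel. As $r\to0$, only the term $-2rU\partial_r^2(\frac m2r^{2-n})$ contributes, and we obtain \eqref{eq:flux}. In particular $\eps>0$.

\smallskip\noindent\emph{Step 2: convexity.} The sphere $\Sigma$ is umbilic, with principal curvature
\[
\lambda=\tfrac25u^{-\frac n{n-2}}\big(u+\tfrac2{n-2}Xu\big).
\]
The operator $1+\frac2{n-2}X$ multiplies $|x-q|^{2-n}$ by $(|q|^2-|x|^2)/|x-q|^2$. On $\Sigma$ this factor is $-1$ for $q=0$ and at least $1/3$ for $|q|\ge5$. Also $U\ge(2/3)^{n-2}$ on $\Sigma$, since $|x-q|\le\frac32|q|$ for such $q$. Therefore
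\[
u+\tfrac2{n-2}Xu\ge\tfrac13\big(\tfrac23\big)^{n-2}-\tfrac12\big(\tfrac25\big)^{n-2}>0,
\]
and $c\le\lambda\le C$. The Codazzi equation gives $|d\lambda|\le C\eps$. So $\lambda=1/b+O(\eps)$ for a constant $b\in[c,C]$.

\smallskip\noindent\emph{Step 3: inward geodesics.} Let $\Psi(t,y)=\exp_y(-t\nu)$ for $y\in\Sigma$, and let $s=1-t/b$. For a unit vector $e\in T_y\Sigma$, the Jacobi field $J=d\Psi(e)$ has $J(0)=e$ and $J'(0)=-\lambda e$. As long as $t\le b$ and the geodesic stays in $\{|x|\le5/2\}$, we have $|J''|\le C\eps|J|$. In a parallel frame, then, $J=se+O(\eps)$ and $J'=-e/b+O(\eps)$. Let $t_1=b(1-K\eps)$, with $K=K(n)$ large. For such $t\le t_1$,
\begin{equation}\label{eq:jacobi}
s/2\le|J|\le2s,\qquad\langle J,J'\rangle<0.
\end{equation}

We check that no geodesic returns to $\Sigma$ by time $t_1$. Otherwise let $t_0>0$ be the first time at which one does, and let $d$ be the signed distance to $\Sigma$, negative inside. The function $y\mapsto d(\Psi(t_0,y))$ attains its maximum $0$. At that point the immersion $\Psi(t_0,\cdot)$ is tangent to $\Sigma$, so $\partial_t\Psi=\nu$. The Hessian of the function in the direction $e$ is then $\lambda|J|^2-\langle J,J'\rangle>0$, which is impossible. Thus $\Psi$ immerses $[0,t_1]\times\Sigma$ in $\{|x|\le5/2\}$, and \eqref{eq:jacobi} holds throughout.

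\smallskip\noindent\emph{Step 4: extending $X$.} Consider the bundle of quadruples $\xi=(Y,F,\sigma,Z)$, where $Y,Z$ are vectors, $F$ is a skew endomorphism and $\sigma$ is a scalar. Give it the connection
\[
D_v\xi=\big(\nabla_vY-Fv-\sigma v,\ \nabla_vF-v\wedge Z,\ v\sigma-\langle Z,v\rangle,\ \nabla_vZ\big),
\]
where $(v\wedge Z)v'=\langle Z,v'\rangle v-\langle v,v'\rangle Z$. The tensor $D-\nabla$ is parallel. So the curvature of $D$ is that of $\nabla$ plus a universal algebraic term. This term vanishes, since on Euclidean space the conformal Killing fields provide a full set of $D$-parallel sections. Hence the curvature of $D$ is $O(\eps)$.

On $\mathcal A$, write $\nabla X=F+\sigma\,\mathrm{Id}$ and put $\xi=(X,F,\sigma,\nabla\sigma)$. The standard identities for a conformal Killing field of a scalar-flat metric are
\[
\nabla_vF-v\wedge\nabla\sigma=\Rm(v,X),\qquad(n-2)\nabla^2\sigma=-\mathcal L_X\Ric.
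\]
They show that $|\xi|\le C$ and $|D\xi|\le C\eps$ on $\Sigma$.

Pull everything back to $[0,t_1]\times\Sigma$ by $\Psi$, and extend $\xi|_\Sigma$ by $D_t\xi=0$. Transport by $D$ over bounded distances is bounded, so $|\xi|\le C$. Commuting derivatives gives $D_tD_J\xi=O(\eps)$, and so $|D_J\xi|\le C\eps$. By \eqref{eq:jacobi}, $|D\xi|\le C\eps/s$. As $\Ric$ is symmetric, trace-free and divergence-free, the first component $Y$ of $\xi$ satisfies
\[
|\operatorname{div}(\Ric(Y,\cdot))|=|\langle\Ric,\nabla Y-F-\sigma\,\mathrm{Id}\rangle|\le C\eps^2/s.
\]
The slice at time $t$ has area at most $Cs^{n-1}$. The divergence theorem and \eqref{eq:flux} now give
\[
m\le C\eps\,(K\eps)^{n-1}+C\eps^2\int_0^{t_1}s^{n-2}\,dt\le C\eps^2.
\]
This is the first inequality in \eqref{eq:goal}.

\smallskip\noindent\emph{Step 5: comparison with $g$.} Here $\eps$ need not be small. Let $g_U=U^{4/(n-2)}\delta$. We claim that
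\begin{equation}\label{eq:ucp}
\sup_{|x|\le3}|\Ric(g_U)|\le C\sup_{\mathcal A}|\Ric(g_U)|
\end{equation}
for all positive harmonic $U$ on $\{|x|<5\}$ with $U(0)=1$. If not, take a sequence of counterexamples converging locally smoothly, and divide each Ricci tensor by the left side. By \eqref{eq:simons}, a subsequence converges locally smoothly on $\{|x|<3\}$ to a nonzero tensor which vanishes for $2<|x|<3$. This tensor solves a linear elliptic system with analytic coefficients, so it is analytic, a contradiction.

By Theorem~\ref{thm:main}, on $\{|x|\le3\}$ the metric $g$ is uniformly positive and differs from $g_U$ by $O(\sqrt m)$ in $C^2$. On $\mathcal A$, the metric $\tilde g$ differs from $g_U$ by $O(m)$ in $C^2$. With \eqref{eq:ucp} we obtain $K_k(g)\le C(\sqrt m+\eps)\le C\eps$. This proves \eqref{eq:goal} and Theorem~\ref{thm:sharp}. \qed

\section{On the total mass and asymptotic flatness}\label{sec:mass}
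We finish with the proof of Theorem~\ref{thm:AF}. Constants may now depend on the configuration. Put $\psi=\bar u^{4/(n-2)}$ and
\[
P_j(x)=\sum_km_k(1+|x-p_k|)^{2-n-j}.
\]
Since $\sum m_k<\infty$, the function $\psi$ is bounded, $\kappa\in L^1$, and $P_1\in L^2$ by Minkowski's inequality. Moreover,
\begin{equation}\label{eq:psi}
|\psi-1|\le CP_0,\qquad|\partial\psi|\le CP_1,\qquad|\partial^2\psi|\le C(P_2+P_1^2)\le CP_1.
\end{equation}

\subsection{The mass}
The integral in \eqref{eq:ADM} equals $\int_{|x|<s}Lg\,dx$. For the metrics $g_i$ of Section~\ref{sec:main}, we find from \eqref{eq:R}, \eqref{eq:ind} and \eqref{eq:psi} that
\[
R(g_i)-R(g_0)=\psi^{-2}L(g_i-g_0)+O(\kappa+P_1\sqrt\kappa).
\]
As $0\le R(g_i)\le R(g_0)\in L^1$, each $L(g_i-g_0)$ is integrable. The difference $g_i-g_{i-1}$ is a sum of tensors with disjoint compact supports, so $\int L(g_i-g_{i-1})\,dx=0$. Hence $\int L(g-g_0)\,dx=0$, and we may replace $g$ by $g_0=\psi\delta$ in \eqref{eq:ADM}.

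The integrand is then $-\frac{4(n-1)}{n-2}\partial_r\bar u+O(P_0P_1)$, where $\partial_r$ is the radial derivative. The integral of the first term tends to $2(n-1)\omega\sum m_k$ by the divergence theorem. For the second,
\[
P_0P_1\le C\sum_km_k(1+|x-p_k|)^{3-2n}.
\]
Since $2n-3>n-1$, the integral of $(1+|x-p|)^{3-2n}$ over $\{|x|=s\}$ is bounded uniformly in $p$ and $s$, and it tends to $0$ for fixed $p$. Dominated convergence gives \eqref{eq:ADM}.

\subsection{Asymptotic flatness}
Clearly (ii) implies (i). Assume (iii), and let $|x|$ be large and $j\le2$. The poles with $|x-p_k|\ge|x|/2$ contribute $O(|x|^{2-n-j})$ to $P_j(x)$. By separation, the others contribute at most
\[
C|x|^{-2\tau-4}\int_{|y|\le|x|}(1+|y|)^{2-n}\,dy\le C|x|^{-2\tau-2}.
\]
So $P_j=O(|x|^{-\tau-j})$. Also $\sqrt\kappa=O(|x|^{-\tau-2})$, and (ii) follows from \eqref{eq:main} and \eqref{eq:psi}.

Finally, let $\tilde g$ be a fill-in as in (i), and let $d(x)$ be the $\tilde g$-distance from $0$ to $x$. Then $|\Rm(\tilde g)|\le C(1+d)^{-\tau-2}$. Let $\pi:\R^n\to\R^n$ collapse each $B_k$ to $p_k$, fix all points outside the disjoint balls $B(p_k,5/2)$, and interpolate linearly along radii in between. Since $\tilde g\ge\delta$ outside $\bigcup_kB_k$, the map $\pi$ is $5$-Lipschitz from $\tilde g$ to $\delta$. It moves points by at most $2$, so $d(x)\ge(|x|-4)/5$. Therefore $K_k(\tilde g)\le C(1+|p_k|)^{-\tau-2}$. The $\Phi_k$ are bounded, and $m_k\le1$ for all but finitely many $k$. Theorem~\ref{thm:sharp}(1) now gives (iii). \qed

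\begin{remark}
If a fill-in of a separated configuration is asymptotically flat of order $\tau>(n-2)/2$ in the coordinates $x$, then its first derivatives are square integrable. In that case the hypothesis $\sum m_k<\infty$ holds automatically, by \eqref{eq:energy}.
\end{remark}

\end{document}
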